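\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qz}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Rz}{\mathbb R}
\newcommand{\Cz}{\mathbb C}
\newcommand{\Fz}{\mathbb F}
\newcommand{\fT}{\mathfrak T}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Twisted partition functions and number fields]{Twisted partition functions and the reconstruction of number fields from Toeplitz algebras}
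\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the C*-dynamical system attached to a number field by Cuntz, Deninger, and Laca determines the field, with at most finitely many exceptions over all degrees. The main difficulty lies with CM fields. For these, we twist the partition functions of ground states by invariant projections and recover the Hecke $L$-functions of conductor dividing $2$. We then prove an independent number-theoretic result: these $L$-functions determine every CM field whose discriminant exceeds an effective absolute constant.
\end{abstract}

\maketitle
\setlength{\parindent}{0cm}\setlength{\parskip}{0.25cm}

\section{Introduction}

\subsection{Context and motivation}
The equilibrium states of a C*-algebra of Toeplitz type carry information about the object from which the algebra was built. Bruce, Laca, and Takeishi \cite{BLT} made this precise by attaching partition functions to type I KMS states. Bruce and Takeishi \cite{BT1} used these functions, together with the Hamiltonians of ground states, to count the paths in a graph from the gauge action on its Toeplitz algebra. The graph itself cannot be recovered from that system \cite[Example~2.1]{BLRS}. The model for \cite{BT1} is the corresponding problem in number theory, which is our subject.

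Let $K$ be a number field with ring of integers $R$. Cuntz, Deninger, and Laca \cite{CDL} introduced the C*-algebra $\fT_K$ generated by the left regular representation $(b,a)\mapsto v_{(b,a)}$ of the semigroup $R\rtimes(R\setminus\{0\})$. They equipped it with the time evolution $\alpha_t^K(v_{(b,a)})=N(a)^{it}v_{(b,a)}$, where $N$ is the absolute norm. The basic problem is:
\begin{center}
Does the C*-dynamical system $(\fT_K,\alpha^K)$ determine $K$?
\end{center}

The system determines the Dedekind zeta function $\zeta_K$ \cite{BLT}. So does the algebra alone, by work of Li \cite{Li1} and of Bruce and Li \cite{BL1}. This settles the problem for Galois fields, but non-isomorphic fields can share a zeta function \cite{Per}. More is known if one also keeps the canonical commutative subalgebra, or the underlying groupoid \cite{Li2,BL2}. The field can be recovered from two other algebras, the Bost--Connes algebra \cite{KT} and the crossed product of the finite adeles by $K^*$ \cite{BT2}. Those proofs use ordered K-theory, which carries no order information for the purely infinite algebra $\fT_K$.

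\subsection{Approach}
As in \cite{BT1}, we start from the ground states. They give the group C*-algebra of $R\rtimes R^*$, and from it we read off the Mahler measure on the unit group. This determines $K$ unless $K$ is a CM field, in which case it determines only the maximal totally real subfield $K^+$. Infinitely many pairs of non-isomorphic CM fields share both $K^+$ and $\zeta_K$ (Example~\ref{ex:CM}), so another invariant is needed.

We obtain it by inserting an invariant projection $e$ in a partition function, that is, by considering $\Tr(\pi(e)e^{-sH})$. The involutions $x\mapsto b-x$ then produce the $L$-functions of the ray class characters modulo $2$.

Cornelissen, de Smit, Li, Marcolli, and Smit \cite{CdSLMS} showed that every number field has a character whose $L$-function determines it. They are free to choose the conductor, whereas ours is fixed. We show instead, by counting, that a CM field of large discriminant already has a suitable character modulo $2$.

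\subsection{Results and organisation of the paper}

\subsubsection{Reconstruction of the field}
Write $d_K$ for the discriminant of $K$.

\begin{theorem}\label{thm:main}
There is an effectively computable absolute constant $D_0$ with the following property. Let $K$ and $L$ be number fields, and if $K$ is CM, assume that $|d_K|>D_0$. Then $(\fT_K,\alpha^K)\cong(\fT_L,\alpha^L)$ if and only if $K\cong L$.
\end{theorem}

By the Hermite--Minkowski theorem, only finitely many fields are excluded. We have not computed $D_0$, and we do not know whether any excluded field is a true exception. Section~\ref{sec:ground} reduces the theorem to CM fields, and Section~\ref{sec:twisted} computes the twisted partition functions.

\subsubsection{CM fields and $L$-functions of conductor $2$}
In Section~\ref{sec:CM} we prove the following result, which involves no operator algebras.

\begin{theorem}\label{thm:arith}
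There is an effectively computable absolute constant $D_0$ with the following property. Let $K$ be a CM field with $|d_K|>D_0$, and let $L$ be a number field. Suppose that for every ray class character $\chi$ of $K$ modulo $2$, there is a finite order Hecke character $\psi$ of $L$ with $L(s,\chi)=L(s,\psi)$. Then $K\cong L$.
\end{theorem}

\subsubsection{Examples}
Section~\ref{sec:examples} gives examples and further restrictions on the possible exceptions.

\section{Preliminaries}

\subsection{Number fields}
Number fields are subfields of $\overline\Qz\subseteq\Cz$. We write $n=[K:\Qz]$, $R^*$ for the unit group, $\mu_K$ for the group of roots of unity, and $\Sigma_K$ for the set of embeddings $K\to\overline\Qz$. We put $\Gamma_K=\Gal(\overline\Qz/K)$ and let $c\in\Gamma_\Qz$ be complex conjugation.

Characters of $\Gamma_K$ are identified with Hecke characters of finite order. Let $X(K)$ be the character group of the ray class group $\Cl_K(2)$. For $k\subseteq K$, we write $\Ind_K^k$ for induction from $\Gamma_K$ to $\Gamma_k$. By the Chebotarev density theorem, $L(s,\chi)=L(s,\psi)$ if and only if $\Ind_K^\Qz\chi\cong\Ind_L^\Qz\psi$.

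\begin{proposition}[\cite{Per}, see also \cite{BdS}]\label{prop:Perlis}
\begin{enumerate}[\upshape(i)]
\item Two subgroups of a finite group which have index at most $6$ and the same permutation character are conjugate.
\item If $\zeta_K=\zeta_L$, then $K$ and $L$ have the same degree, number of real places, Galois closure, and roots of unity. If moreover $n\le6$, then $K\cong L$.
\end{enumerate}
\end{proposition}

\subsection{The C*-dynamical system}
Let $\overline R$ be the ring of integral finite adeles. Let $\Omega$ be the space of sets $x+z\overline R$, where $x$ and $z$ are finite adeles, with the quotient topology. The group $G=K\rtimes K^*$ acts on $\Omega$ by affine maps, and we put $N(b,a)=N(a)$ and $G^1=\ker N$.

Let $J$ be a fractional ideal and $b\in K$. The closure of $b+J$ is a point of $\Omega$, which we also denote by $b+J$. The points contained in it form a compact open set $[b+J]$. By \cite{CDL} (see also \cite{Nesh}),
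\[
\fT_K=1_{[R]}\big(C_0(\Omega)\rtimes G\big)1_{[R]},\qquad \alpha_t(fu_g)=N(g)^{it}fu_g .
\]
The spectral subspace $\fT_K(\lambda)=\{x:\alpha_t(x)=\lambda^{it}x\}$ is the closed span of the $fu_g$ with $N(g)=\lambda$ and $f\in C([R]\cap g[R])$. In particular, the fixed point algebra $\fT_K^\alpha$ is a corner of $C_0(\Omega)\rtimes G^1$.

\begin{proposition}\label{prop:known}
\begin{enumerate}[\upshape(i)]
\item \textup{(\cite{BLT,BL1})} If $(\fT_K,\alpha^K)\cong(\fT_L,\alpha^L)$, then $\zeta_K=\zeta_L$.
\item \textup{(\cite{CEL})} The group $K_0(C_0(\Omega)\rtimes G^1)$ is generated by the images of the groups $K_0(C^*(J\rtimes R^*))$ under the maps $u_g\mapsto1_{[J]}u_g$, where $J$ runs over the fractional ideals.
\end{enumerate}
\end{proposition}

Part (ii) is the K-theory formula of \cite[Section~3]{CEL}, applied to the amenable group $G^1$ and the invariant regular basis $\{[b+J]\}$.

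In view of Propositions~\ref{prop:Perlis} and \ref{prop:known}(i), we assume in Sections~\ref{sec:ground} and \ref{sec:twisted} that all fields have degree at least $7$. Their unit rank $r$ is then at least $3$.

\section{Ground states and units}\label{sec:ground}

\subsection{The algebra of ground states}
Put $B_J=C^*(J\rtimes R^*)$. The point $R\in\Omega$ has isotropy group $R\rtimes R^*$, so there is a unital completely positive map $\Phi_K\colon\fT_K\to B_R$ given by
\[
\Phi_K(fu_g)=\begin{cases}f(R)u_g&\text{if }g\in R\rtimes R^*,\\ 0&\text{otherwise.}\end{cases}
\]
The next proof uses the description of ground states from \cite{CDL,LLN}.

\begin{proposition}\label{prop:ground}
For every isomorphism $\theta\colon(\fT_K,\alpha^K)\to(\fT_L,\alpha^L)$, there is an isomorphism $\theta_0\colon B_{R_K}\to B_{R_L}$ with $\theta_0\circ\Phi_K=\Phi_L\circ\theta$.
\end{proposition}

\begin{proof}
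Let $Q$ be the quotient of $\fT_K^\alpha$ by the ideal generated by all $xx^*$ with $x\in\fT_K(\lambda)$, $\lambda>1$. It is the C*-algebra of the restriction of $G^1\ltimes\Omega$ to
\[
\Omega_0=[R]\setminus\textstyle\bigcup_{N(g)>1}g[R].
\]
A point $x+z\overline R\in[R]$ lies in $\Omega_0$ exactly when $z$ is divisible by no $a\in K^*$ with $N(a)>1$. As the class group is finite, $\Omega_0$ is the finite set of cosets $b+J\subseteq R$ for which $J$ has least norm among the integral ideals in its class. Therefore
\[
Q\cong\bigoplus_{[J]\in\Cl_K}M_{m_J}(B_J),
\]
where $m_J=1$ only for the trivial class.

Each $J\rtimes R^*$ is amenable, and its nontrivial conjugacy classes are infinite, so $B_J$ has trivial centre. Thus $B_R$ is the only indecomposable summand of $Q$ which has a character. The map $\Phi_K$ is the composition $\fT_K\to\fT_K^\alpha\to Q\to B_R$, where the first map averages over $\alpha$. All three maps are defined in terms of $(\fT_K,\alpha^K)$.
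\end{proof}

\subsection{Finite-dimensional representations}
We have $B_J=C(\widehat J)\rtimes R^*$, where $\widehat J$ is the dual torus. For a finite orbit $O=R^*x\subseteq\widehat J$ with stabiliser $U_O$ and for $\psi\in\widehat{U_O}$, let $\pi_{O,\psi}$ be the representation induced from the character $x\otimes\psi$ of $J\rtimes U_O$. These are all the finite-dimensional irreducible representations of $B_J$.

A unit $u\ne1$ has $N(u-1)$ fixed points in $\widehat J$, so there are finitely many orbits of each size $d$. Hence the space of irreducible representations of dimension $d$ is the finite disjoint union $\bigsqcup_{|O|=d}\widehat{U_O}$. Call $O$ \emph{free} if $U_O\cap\mu_K=\{1\}$. All but finitely many finite orbits are free, and for these $\widehat{U_O}$ is a connected torus.

\begin{lemma}\label{lem:ev}
Let $U\subseteq R^*$ be torsion-free and of finite index. The maps $\ev_x\colon C(\widehat J)\rtimes U\to C(\widehat U)$, for $x\in\widehat J$ fixed by $U$, all induce the same map in K-theory.
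\end{lemma}

\begin{proof}
Identify $U$ with $\Zz^r$, and consider the torus bundle $p\colon Y=(\widehat J\times\Rz^r)/U\to\Rz^r/U$. Under the natural isomorphism between the K-theory of a crossed product and that of its mapping torus, $\ev_x$ becomes pull-back along the section $s_x$ defined by $x$. The K-theory of the base is torsion-free, so it suffices to prove that $s_x^*=s_0^*$ on $H^*(Y;\Qz)$.

We use Lieberman's trick. The point $x$ has finite order, so $mx=x$ for some $m\ge2$. Fibrewise multiplication $[m]$ acts on row $j$ of the Leray spectral sequence by $m^j$. Hence $H^*(Y;\Qz)$ is spanned by the images of $p^*$ and $[m]^*-1$. The maps $s_x^*$ and $s_0^*$ agree on the first image and vanish on the second.
\end{proof}

For a free orbit $O$ and a unitary matrix $w$ over $B_J$, let $\det_O[w]\in H^1(\widehat{U_O};\Zz)=U_O$ be the homotopy class of the function $\psi\mapsto\det\pi_{O,\psi}(w)$.

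\begin{proposition}\label{prop:fd}
\begin{enumerate}[\upshape(i)]
\item The homomorphism $\delta=|O|^{-1}\det_O\colon K_1(B_J)\to R^*\otimes\Qz$ does not depend on the free orbit $O$, and its image spans $R^*\otimes\Qz$.
\item Suppose that $\mu_K=\{\pm1\}$. For each projection $e$ over $B_J$, there are constants $\kappa$ and $\kappa_b$ such that
\[
\Tr\rho(e)=\kappa\dim\rho+\sum_{b\in J/2J}\kappa_b\Tr\rho(b,-1)
\]
for every finite-dimensional representation $\rho$ of $B_J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given two finite orbits, choose $U$ as in Lemma~\ref{lem:ev} fixing both pointwise. Induction from $J\rtimes U$ defines an embedding $B_J\to M_{[R^*:U]}(C(\widehat J)\rtimes U)$. Composing it with $\ev_x$, for $x\in O$, gives the family of representations
\[
\widehat U\ni\psi'\longmapsto\bigoplus_{\psi|_U=\psi'}\pi_{O,\psi}.
\]
By Lemma~\ref{lem:ev}, the two orbits give the same map in K-theory.

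Proof of (i): The determinant of $w$ in this family has class $[U_O:U]\det_O[w]$, and $[U_O:U]=[R^*:U]/|O|$. This proves the first claim. For $u\in U_O$, we have $\pi_{O,\psi}(u)=\psi(u)1$, so that $\delta[u]=u\otimes1$.

Proof of (ii): The rank of $e$ in this family is $\kappa[R^*:U]$, with $\kappa$ independent of $O$. Also, the rank of $\pi_{O,\psi}(e)$ is locally constant in $\psi$. If $O$ is free, then this rank is $\kappa|O|$, and $\Tr\pi_{O,\psi}(b,-1)=0$. Otherwise $O$ consists of characters of $J/2J$. The rank then has the form $\kappa|O|+\psi(-1)d_O$, and
\begin{equation}\label{eq:char}
\Tr\pi_{O,\psi}(b,-1)=\psi(-1)\sum_{x\in O}x(b).
\end{equation}
By Fourier inversion, we can choose the $\kappa_b$ so that $\sum_b\kappa_bx(b)=d_O/|O|$ for all such $O$ and all $x\in O$.
\end{proof}

\subsection{Reduction to CM fields}
We regard an archimedean place $v$ as a $c$-orbit in $\Sigma_K$, and put $\ell_v(u)=\sum_{\sigma\in v}\log|\sigma u|$. By Dirichlet's unit theorem, the $r+1$ linear forms $\ell_v$ on $R^*\otimes\Rz$ satisfy only the relation $\sum_v\ell_v=0$.

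\begin{lemma}\label{lem:Mahler}
If $B_{R_K}\cong B_{R_L}$, then there are an isomorphism $\Theta\colon R_K^*\otimes\Qz\to R_L^*\otimes\Qz$ and a bijection $v\mapsto v'$ of archimedean places such that $\ell_{v'}\circ\Theta=\ell_v$.
\end{lemma}

\begin{proof}
An isomorphism $\theta_0$ matches the connected components of the spaces of irreducible representations of each dimension. After discarding finitely many orbits on each side, we obtain a size-preserving bijection $O\mapsto O'$ of free orbits. We also obtain isomorphisms $\theta_O\colon U_O\to U_{O'}$ with $\theta_O\circ\det_O=\det_{O'}\circ K_1(\theta_0)$. By Proposition~\ref{prop:fd}(i), the $\theta_O$ are restrictions of a single isomorphism $\Theta$.

For a unit $u$ of infinite order, let
\[
P(u)=\sum_{O:\ u\in\mu_KU_O}|O|=\big|\{x\in\widehat R: ux\in\mu_Kx\}\big|.
\]
If $\Theta(u\otimes1)=u'\otimes1$, then $P(u^m)-P(u'^m)$ is bounded in $m$. Moreover,
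\[
N(u^m-1)\le P(u^m)\le\sum_{\zeta\in\mu_K}N(u^m-\zeta).
\]
So if no $\ell_v(u)$ vanishes, then $m^{-1}\log P(u^m)\to\frac12\sum_v|\ell_v(u)|$. By homogeneity and density, $\sum_v|\ell_v|=\sum_{v'}|\ell_{v'}\circ\Theta|$ on $R_K^*\otimes\Rz$.

The forms $\ell_v$ are pairwise non-proportional. The function $\sum_v|\ell_v|$ therefore determines them up to order and sign, through the jumps of its derivative. Thus $\ell_{v'}\circ\Theta=\pm\ell_v$ for a bijection $v\mapsto v'$. The signs all agree because the linear relation is unique. Replace $\Theta$ by $-\Theta$ if necessary.
\end{proof}

\begin{proposition}\label{prop:reduction}
If $(\fT_K,\alpha^K)\cong(\fT_L,\alpha^L)$, then either $K\cong L$, or $K$ and $L$ are CM fields with $K^+\cong L^+$ and $\mu_K=\mu_L=\{\pm1\}$.
\end{proposition}

\begin{proof}
The fields have the same degree $n$, number $r_1$ of real places, and Galois closure $\widetilde K$. Put $\Delta=\Gal(\widetilde K/\Qz)$, and take $\Theta$ from Proposition~\ref{prop:ground} and Lemma~\ref{lem:Mahler}. In the Euclidean space $\Qz[\Sigma_K]$, let $f_v=1_v-\frac{|v|}n\mathbf 1$, and let $W_K$ be the span of the vectors $\gamma f_v$, $\gamma\in\Delta$.

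Restricting embeddings to units gives an equivariant map
\[
\Qz[\Sigma_K]\to\Hom(R_K^*\otimes\Qz,\widetilde K^*\otimes\Qz)
\]
which kills $\mathbf 1$. If $x\perp\mathbf1$ lies in its kernel, then $x\perp\gamma1_v$ for all $\gamma$ and $v$, by Dirichlet's theorem. So the map is injective on $W_K$. When $\Theta(u\otimes1)=u'\otimes1$, we have $\prod_{\sigma\in v}\sigma u=\pm\prod_{\tau\in v'}\tau u'$. Hence there is an equivariant isomorphism $\Psi\colon W_K\to W_L$ with $\Psi f_v=f_{v'}$.

We claim that $\Psi$ is an isometry. The operator $S_K=|\Delta|^{-1}\sum_{\gamma,v}\langle\,\cdot\,,\gamma f_v\rangle\gamma f_v$ is invertible on $W_K$, and $S_L=\Psi S_K\Psi^*$. Now $\sum_v\langle\,\cdot\,,1_v\rangle1_v$ equals $1+c$ minus the projection onto the span of the real embeddings. Averaging shows that $S_K$ is the action of the element
\[
1-\frac{r_1}n+\frac1{|\Delta|}\sum_{\gamma\in\Delta}\gamma c\gamma^{-1}\in\Qz[\Delta].
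\]
The same holds for $S_L$. Thus $\Psi S_K=S_L\Psi$, and so $\Psi\Psi^*=1$.

Since $\|f_v\|^2=|v|-|v|^2/n$ and $n\ne3$, we get $|v|=|v'|$. Therefore $\gamma v\mapsto\gamma v'$ is an equivariant bijection between two families of subsets of $\Sigma_K$ and $\Sigma_L$, and it preserves the sizes of intersections. If $r_1>0$, then the singletons give an equivariant bijection $\Sigma_K\to\Sigma_L$, so $K\cong L$.

If $r_1=0$, then the two families are the edge sets of vertex-transitive graphs of the same valency $q$, and our bijection preserves adjacency of edges. We argue as in Whitney's theorem on line graphs \cite{Wh}. Let $q\ge2$. The star of a vertex goes to a set of $q$ pairwise adjacent edges. This is a star, unless $q=3$ and it is a triangle. If stars go to stars, then $\Sigma_K\cong\Sigma_L$. Otherwise the second graph is cubic and has at least $n$ triangles, so its components are complete graphs on four vertices. Sending a triangle to the remaining vertex of its component again gives $\Sigma_K\cong\Sigma_L$.

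Finally, if $q=1$, then both fields are CM, and the edge sets are $\Sigma_{K^+}$ and $\Sigma_{L^+}$. So $K^+\cong L^+$. If the common group of roots of unity contains some $\zeta\neq\pm1$, then $K=K^+(\zeta)\cong L^+(\zeta)=L$.
\end{proof}

\section{Twisted partition functions}\label{sec:twisted}

\subsection{Definition and computation}
Let $\rho$ be a finite-dimensional representation of $B_R$ on $\mathcal H_\rho$. Inducing from the point $R\in\Omega$ gives a representation $\pi_\rho$ of $C_0(\Omega)\rtimes G$ on a direct sum of copies of $\mathcal H_\rho$, indexed by the cosets $y+aR$ with $y\in K$ and $a\in K^*$. Let $H$ be the operator acting on the summand $y+aR$ by $\log N(a)$.

The restriction of $\pi_\rho$ to $\fT_K$ acts on the summands with $y+aR\subseteq R$. It is the minimal Stinespring dilation of $\rho\circ\Phi_K$, and $e^{itH}\pi_\rho(x)\xi=\pi_\rho(\alpha_t(x))\xi$ for $\xi$ in the summand $R$. For irreducible $\rho$, we thus have the admissible triple of a ground state, in the sense of \cite{BT1}.

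\begin{definition}
For $x\in\fT_K^\alpha$, the \emph{twisted partition function} is
\[
Z_\rho(x;s)=\Tr\big(\pi_\rho(x)e^{-sH}\big)=\sum_\lambda z_\rho(x;\lambda)\lambda^{-s}\qquad(\operatorname{Re}s>2),
\]
where $z_\rho(x;\lambda)$ is the trace of $\pi_\rho(x)$ on the eigenspace $\ker(H-\log\lambda)$.
\end{definition}

By Proposition~\ref{prop:ground}, an isomorphism $\theta$ of systems satisfies
\begin{equation}\label{eq:inv}
z_\rho(x;\lambda)=z_{\rho\circ\theta_0^{-1}}(\theta(x);\lambda).
\end{equation}
The algebra $C_0(\Omega)\rtimes G^1$ acts by compact operators on each eigenspace of $H$, so $z_\rho(\,\cdot\,;\lambda)$ also defines a homomorphism on its $K_0$-group.

For $x\in R$, put $t_\rho(x)=\Tr\rho(x,-1)$. This defines an $R^*$-invariant function on $R/2R$. By \eqref{eq:char}, the $t_\rho$ span the space of all such functions.

\begin{lemma}\label{lem:formula}
For a fractional ideal $J$ and $b\in J$, we have
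\begin{align*}
z_\rho(1_{[J]};\lambda)&=\sum_{aR\subseteq J,\ N(a)=\lambda}\frac{\lambda}{N(J)}\dim\rho,\\
z_\rho(1_{[J]}u_{(b,-1)};\lambda)&=\sum_{aR\subseteq J,\ N(a)=\lambda}\ \ \sum_{x\in R/2R,\ ax-b\in2J}t_\rho(x).
\end{align*}
\end{lemma}

\begin{proof}
The first formula counts the cosets $y+aR\subseteq J$. Such a coset is fixed by $(b,-1)$ exactly when $x=(b-2y)/a$ lies in $R$. In that case $(y,a)^{-1}(b,-1)(y,a)=(x,-1)$. The map $y\mapsto x$ is a bijection from the fixed cosets onto $\{x\in R/2R:ax-b\in2J\}$.
\end{proof}

\subsection{Recovering $L$-functions}

\begin{theorem}\label{thm:L}
Suppose that $(\fT_K,\alpha^K)\cong(\fT_L,\alpha^L)$ and $\mu_L=\{\pm1\}$. Then for every $\chi\in X(K)$, there is $\psi\in X(L)$ with $L(s,\chi)=L(s,\psi)$.
\end{theorem}

\begin{proof}
Let $a_\chi(m)$ be the $m$-th Dirichlet coefficient of $L(s,\chi)$. Identify two functions of $m\geq1$ if they agree on the integers coprime to some fixed integer. Let $\mathcal V$ be the span of the functions $a_\psi(m)$ and $ma_\psi(m)$ with $\psi\in X(L)$.

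\emph{Step 1: for a projection $e\in\fT_L^\alpha$ and any $\rho$ and $\lambda$, the function $m\mapsto z_\rho(e;\lambda m)$ lies in $\mathcal V$.} By Propositions~\ref{prop:known}(ii) and \ref{prop:fd}(ii), it suffices to check this with $e$ replaced by one of the two elements in Lemma~\ref{lem:formula}.

Let $m$ be coprime to $2$, $\lambda$, and $N(J)$. An ideal contained in $J$ and of norm $\lambda m$ factors uniquely as $JI_1I_2$, with $I_1$ and $I_2$ integral and $N(I_2)=m$. The ideal $I_1$ has norm $\lambda/N(J)$, so it runs through a finite set. The inner sum in the second formula depends only on $a$ modulo $2J$. So for fixed $I_1$, the contribution of $JI_1I_2$ depends only on the class of $I_2$ in $\Cl_L(2)$. The same holds in the first formula, up to the factor $m$.

\emph{Step 2: $a_\chi\in\mathcal V$.} Let $J$ be an integral ideal of $K$ coprime to $2$, and choose $b\in J$ with $b\equiv1\pmod2$. The element $w=1_{[J]}u_{(b,-1)}$ is a difference of two projections in $\fT_K^\alpha$. Choose constants $\kappa_\rho$ such that $\sum_\rho\kappa_\rho t_\rho$ is the indicator function of the image of $R^*$ in $R/2R$.

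By Lemma~\ref{lem:formula}, $\sum_\rho\kappa_\rho z_\rho(w;N(J)m)$ counts the ideals $aR\subseteq J$ of norm $N(J)m$ which have a generator congruent to $1$ modulo $2$. Equivalently, it counts the integral ideals of norm $m$ in the ray class of $J^{-1}$. This function lies in $\mathcal V$ by \eqref{eq:inv} and Step 1, and $a_\chi$ is a linear combination of such functions.

\emph{Step 3.} Multiplicative functions which are distinct after our identification are linearly independent. Indeed, take a shortest relation, valid on the integers coprime to $m_0$. Choose a prime power $p^e$, coprime to $m_0$, at which two of the functions differ. Comparing the relation at $p^em$ and at $m$ gives a shorter one.

Hence $a_\chi(m)$ equals some $a_\psi(m)$ or $ma_\psi(m)$. The second case is excluded by evaluating at large primes which split completely in the ray class fields. So $\Ind_K^\Qz\chi$ and $\Ind_L^\Qz\psi$ have the same trace at almost all Frobenius elements.
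\end{proof}

\section{CM fields and $L$-functions of conductor $2$}\label{sec:CM}

In this section, $K$ is a CM field of degree $n=2g\ge8$. We put $F=K^+$ and $X=X(K)$. The Galois closure $\widetilde K$ is CM, so $c$ is central in $\Gal(\widetilde K/\Qz)$.

For $\chi\in X$ and $\sigma\in\Sigma_K$, let $\chi_\sigma$ be the corresponding character of $\Gamma_{\sigma K}$. For a subfield $k\subseteq K$, define the subgroup
\[
X_k=\{\chi\in X:\chi|_{\Gamma_{\widetilde K}}\text{ is invariant under conjugation by }\Gamma_k\}.
\]
Equivalently, $\chi\in X_k$ if $\chi_\sigma=\chi_\tau$ on $\Gamma_{\widetilde K}$ whenever $\sigma|_k=\tau|_k$. We first show that it suffices to bound the indices $[X:X_k]$ from below, and then prove the bounds.

\subsection{A criterion for rigidity}

\begin{lemma}\label{lem:Clifford}
Let $k\subseteq K\cap L$, and let $M/k$ be a finite Galois extension containing $K$ and $L$. Suppose that $\Ind_K^k\chi\cong\Ind_L^k\psi$, and let $\Gamma_E$ be the stabiliser of $\chi|_{\Gamma_M}$ in $\Gamma_k$.
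\begin{enumerate}[\upshape(i)]
\item After conjugating $(L,\psi)$, we have $E\subseteq L$ and $\Ind_K^E\chi\cong\Ind_L^E\psi$.
\item If $[K:E]\le6$ and $\chi$ extends to a character of $\Gamma_E$, then $K\cong L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugate by an element of $\Gamma_k$ so that $\psi=\chi$ on $\Gamma_M$. Both representations in (i) are then the $\chi|_{\Gamma_M}$-isotypic component. For (ii), twist by the inverse of the extension to get $\Ind_K^E1\cong\Ind_L^E\psi'$. The left side has an invariant vector, so $\psi'=1$. Now apply Proposition~\ref{prop:Perlis}(i).
\end{proof}

\begin{lemma}\label{lem:extend}
Let $E\subseteq K\subseteq M$ with $M/E$ finite Galois. Let $Y$ be a group of characters of $\Gamma_K$ whose restrictions to $\Gamma_M$ are $\Gamma_E$-invariant. The elements of $Y$ which extend to $\Gamma_E$ form a subgroup whose index is bounded in terms of $[M:E]$.
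\end{lemma}

\begin{proof}
By the inflation-restriction sequence, the obstruction to extending $\chi|_{\Gamma_M}$ is a homomorphism $Y\to H^2(\Gal(M/E),\Cz^*)$. On its kernel, the obstruction to extending $\chi$ itself is a homomorphism to a quotient of $\Hom(\Gal(M/K),\Cz^*)$.
\end{proof}

\begin{proposition}\label{prop:criterion}
There is an effective absolute constant $A$ with the following property. Suppose that $[X:X_k]>n^A$ for every subfield $k$ with $[K:k]\ge7$. Then every field $L$ satisfying the hypothesis on $L$-functions in Theorem~\ref{thm:arith} is isomorphic to $K$.
\end{proposition}

\begin{proof}
Taking $\chi=1$ gives $\zeta_K=\zeta_L$, so $L\subseteq\widetilde K$ and $[L:\Qz]=n$. Let $C$ bound the index in Lemma~\ref{lem:extend} for $[M:E]\le720^2$. Choose $B$ with $8^{B-2}>2C$, and put $B'=2B+2$ and $A=3B'$.

We first choose two subfields. Start with $k=K$, and replace $k$ by a proper subfield $k'$ whenever $[X_k:X_{k'}]\le n^{B'}$. Three such steps would give $[K:k]\ge8$ and $[X:X_k]\le n^A$. So the process stops after at most two steps, at a field $k$ with $[K:k]\le6$ and
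\begin{equation}\label{eq:k}
[X_k:X_{k'}]>n^{B'}\quad\text{for all }k'\subsetneq k.
\end{equation}
For $k\subseteq E\subseteq K$, let $Y_E$ be the group of those $\chi\in X_k$ which extend to $\Gamma_E$. Descending in the same way from $Y_K=X_k$, we reach in at most two steps a field $E$ with
\begin{equation}\label{eq:E}
[X_k:Y_E]\le n^{2B},\qquad [Y_E:Y_{E'}]>n^B\quad\text{for all }k\subseteq E'\subsetneq E.
\end{equation}

For each conjugate $L'$ of $L$ which contains $k$, let $M(L')$ be the Galois closure of $KL'$ over $k$. Its degree over $k$ is at most $720^2$. Call $\chi\in Y_E$ \emph{bad} if
\begin{enumerate}[\upshape(a)]
\item $\chi\in X_{k'}$ for some maximal proper subfield $k'$ of $k$, or
\item $\chi|_{\Gamma_{M(L')}}$ is $\Gamma_{E'}$-invariant for some $L'$ and some $k\subseteq E'\subsetneq E$.
\end{enumerate}
There are fewer than $n$ fields $k'$, because the corresponding minimal blocks through a point of $\Sigma_k$ meet only in that point. By \eqref{eq:k} and \eqref{eq:E}, condition (a) holds for a proportion at most $n^{1+2B-B'}=1/n$ of $Y_E$. There are at most $n^2$ pairs $(L',E')$. By Lemma~\ref{lem:extend} and \eqref{eq:E}, condition (b) holds for a proportion at most $Cn^{2-B}<1/2$.

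So there is a character $\chi\in Y_E$ which is not bad. By hypothesis, $\Ind_K^\Qz\chi\cong\Ind_L^\Qz\psi$ for some $\psi$. The stabiliser of $\chi|_{\Gamma_{\widetilde K}}$ is $\Gamma_k$. By Lemma~\ref{lem:Clifford}(i), we may assume that $k\subseteq L$ and $\Ind_K^k\chi\cong\Ind_L^k\psi$. The stabiliser of $\chi|_{\Gamma_{M(L)}}$ in $\Gamma_k$ is $\Gamma_E$, and Lemma~\ref{lem:Clifford}(ii) gives $K\cong L$.
\end{proof}

\subsection{Fields of fixed degree}

\begin{proposition}\label{prop:fixed}
There is an effective constant $C_n>0$ such that $[X:X_k]\ge C_n|d_K|^{1/20}$ whenever $[K:k]\ge7$.
\end{proposition}

\begin{proof}
Put $D=|d_K|=d_F^2f$, and let $X^0\subseteq X$ be the group of unramified characters. The implied constants below are effective and depend only on $n$ and $\varepsilon>0$. Stark's bound for CM fields \cite[Theorem~2]{St} states that $h_K\gg d_F^{1/2-1/g-\varepsilon}f^{1/2-1/(2g)}$. As $g\ge4$, we get $|X^0|\gg D^{1/8-\varepsilon}$.

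By Lemma~\ref{lem:extend}, a subgroup of bounded index in $X^0\cap X_k$ consists of restrictions of characters of $\Gamma_k$. Such a character of $\Gamma_k$ is unramified at the finite primes not dividing $D$. At a prime dividing $D$, it is trivial on a fixed subgroup of index at most $n$ in the inertia group. So there are at most $h_k^+n^{n\omega(D)}$ of them, where $h_k^+$ is the narrow class number and $\omega(D)$ is the number of prime divisors of $D$.

Since $|d_k|^7\le D$, we have $h_k^+\ll D^{1/14+\varepsilon}$. Hence $[X:X_k]\ge[X^0:X^0\cap X_k]\gg D^{3/56-3\varepsilon}$.
\end{proof}

\subsection{Fields of large degree}
The next bound is uniform in $K$, and its proof uses only the places above $2$ and $\infty$.

\begin{proposition}\label{prop:large}
We have $[X:X_k]\ge2^{g/140}/(2n^2)$ whenever $[K:k]\ge7$.
\end{proposition}

Fix such a field $k$, and put $k^+=k\cap F$ and $g_0=[k^+:\Qz]$. Either $k$ is totally real and $g_0\le g/4$, or $k$ is CM and $g_0\le g/7$. In both cases, two embeddings of $F$ which agree on $k^+$ extend to embeddings of $K$ which agree on $k$.

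Call a prime $\p\mid2$ of $F$ \emph{good} if the primes of $K$ above it are unramified over $\Qz$. Let $g_1$ be the sum of the residue degrees of the good primes. Let $g_3$ be the number of good primes with $K\otimes_FF_\p=\Qz_2^2$, and put $g_2=g_1-g_3$. We prove three estimates, which are useful when $g_1$ is small, when $g_2$ is large, and when $g_3$ is large.

\subsubsection{Signatures}
We use Hilbert reciprocity to bound unit signatures, an idea from \cite{AF,DV}.

\begin{lemma}\label{lem:signs}
We have $[X:X_k]\ge2^{(g-g_1)/3-g_0}/g$.
\end{lemma}

\begin{proof}
For $\p\mid2$, let $\mathcal U_\p=1+2\p\mathcal O_\p$ if $\p$ ramifies in $K$, and $\mathcal U_\p=1+2\mathcal O_\p$ otherwise. Here $\mathcal O_\p$ is the ring of integers of $F_\p$. For the other finite primes, let $\mathcal U_\p=\mathcal O_\p^*$. Let $\Xi$ be the group of finite order Hecke characters of $F$ which are trivial on $\mathcal U=\prod_\p\mathcal U_\p$.

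We have $N_{K/F}(1+2x)=1+2\Tr_{K/F}(x)+4N_{K/F}(x)$, and traces of integers lie in $\p$ if $\p\mid 2$ ramifies in $K$. So restriction to $\Gamma_K$ maps $\Xi$ into $X$. The signatures of the elements of $\Xi$ form the subspace $\mathcal C=\mathcal D^\perp\subseteq\Fz_2^{\Sigma_F}$, where $\mathcal D$ is the space of signatures of the units in $F^*\cap\mathcal U$.

We bound $\dim\mathcal C$ from below. Let $\p\mid2$, and let $x,y\in\p\mathcal O_\p$ be nonzero with $xy\in4\p\mathcal O_\p$. Then $(1-x)+x(1-y)=1-xy$ is a square, so the Hilbert symbols satisfy
\[
(1-x,1-y)_\p=(1-x,x)_\p=1.
\]
Thus $1+2\p\mathcal O_\p$ is orthogonal to $1+2\mathcal O_\p$. If $\p$ has even ramification index over $\Qz$, then every element of $1+2\mathcal O_\p$ is a square times an element of $1+2\p\mathcal O_\p$. So the symbol is trivial on $\mathcal U_\p$, unless the primes of $K$ above $\p$ have odd ramification index over $\Qz$.

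The sum $t$ of the residue degrees of these exceptional primes $\p$ is at most $g_1+(g-g_1)/3$. The units in $F^*\cap\mathcal U$ which are congruent to $1$ modulo $2\p$ at each of them form a subgroup of index at most $2^t$. By Hilbert reciprocity, their signatures lie in $\mathcal D^\perp$. Hence $\dim\mathcal C\ge\dim\mathcal D-t$, and
\[
\dim\mathcal C\ge(g-t)/2\ge(g-g_1)/3.
\]

Now suppose that $\xi\in\Xi$ has signature $s$ and restricts to an element of $X_k$. If $\sigma,\tau\in\Sigma_F$ agree on $k^+$, then $\xi_\sigma/\xi_\tau$ is trivial on $\Gamma_{\widetilde K}$. It therefore takes the same value at all conjugates of $c$. This says that $s(\gamma\sigma)+s(\gamma\tau)$ is independent of $\gamma\in\Gamma_\Qz$.

It follows that $\gamma\mapsto s(\gamma|_F)+s(\mathrm{id})$ is a homomorphism $\Gamma_{k^+}\to\Fz_2$ which is trivial on $\Gamma_F$. There are at most $g$ such homomorphisms, and each determines $s$ up to a function on $\Sigma_{k^+}$. So at most $2^{g_0}g$ signatures occur, which proves the lemma.
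\end{proof}

\subsubsection{Inertia at good primes}
For $\chi\in X$, let $\chi^-$ be the Hecke character $x\mapsto\chi(x/\bar x)$. Then $\chi^-\in X$ and $\chi^-_{\bar\sigma}=(\chi_\sigma^-)^{-1}$. The next lemma frees us from the possibly large ramification of $\widetilde K$.

\begin{lemma}\label{lem:exact}
If $\chi\in X_k$ and $\sigma|_k=\tau|_k$, then $\chi^-_\sigma=\chi^-_\tau$ on all of $\Gamma_{\sigma K}\cap\Gamma_{\tau K}$.
\end{lemma}

\begin{proof}
The character $\chi_\sigma/\chi_\tau$ of this group factors through a subgroup of $\Gal(\widetilde K/\Qz)$. Hence it is invariant under conjugation by $c$.
\end{proof}

Fix an embedding $\overline\Qz\subseteq\overline\Qz_2$, with inertia group $I$ and Frobenius element $\phi$. Each $\sigma\in\Sigma_K$ then lies above a prime $\p\mid 2$ of $F$. For a good prime $\p$ of residue degree $f$, let $T_\p$ be the group of $x\in(R/\p R)^*$ with $x\bar x=1$. It is cyclic, of order $2^f+1$ if $\p$ is inert in $K$ and $2^f-1$ if $\p$ splits. Put $T=\prod_\p T_\p\subseteq(R/2R)^*$.

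\begin{lemma}\label{lem:inertia}
We have $[X:X_k]\ge3^{g_2/2}/(2n^2)$ if $k$ is totally real, and $[X:X_k]\ge3^{g_2/2-g_0}/(2n^2)$ if $k$ is CM.
\end{lemma}

\begin{proof}
The order of $T$ is odd and at least $3^{g_2/2}$. If $x\in T$ is the image of a unit $u$, then $x^2=x/\bar x$ is the image of $u/\bar u\in\mu_K$. So the kernel of $T\to\Cl_K(2)$ has order at most $|\mu_K|\le2n^2$. Hence $\chi^-|_T=\chi^2|_T$ takes at least $3^{g_2/2}/(2n^2)$ values as $\chi$ runs over $X$.

Let $\chi\in X_k$. If $\sigma$ lies above a good prime, then $I\subseteq\Gamma_{\sigma K}$, and $\eta_\sigma=\chi^-_\sigma|_I$ has odd order. These characters determine $\chi^-|_T$. They satisfy
\[
\eta_{\bar\sigma}=\eta_\sigma^{-1},\qquad\eta_{\phi\sigma}^2=\eta_\sigma,
\]
and by Lemma~\ref{lem:exact} they depend only on $\sigma|_k$. If $k$ is totally real, then they are all trivial.

Let $k$ be CM, and let $\q$ be a prime of $k^+$ of residue degree $f$ below a good prime. The $\eta_\sigma$ with $\sigma$ above $\q$ are determined by any one of them. On $k$, the embedding $\phi^f\sigma$ agrees with $\sigma$ or with $\bar\sigma$, so the order of $\eta_\sigma$ divides $2^f-1$ or $2^f+1$, respectively. Tame inertia is procyclic, so there are at most $3^f$ possibilities. Thus $\chi^-|_T$ takes at most $3^{g_0}$ values on $X_k$.
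\end{proof}

\subsubsection{Good primes of degree one}
Here we use a lower bound for heights, in the manner of Amoroso and Dvornicich \cite{AD}.

\begin{lemma}\label{lem:split}
Let $m<n/16$ be a nonnegative integer. Suppose that $m\le g_3$ if $k$ is totally real, and that $m\le(g_3-g_0)/2$ if $k$ is CM. Then $[X:X_k]\ge2^m$.
\end{lemma}

\begin{proof}
There are $2g_3$ embeddings $\sigma\colon K\to\Qz_2$. For each, let $\varpi_\sigma$ be the idele which is $2$ at the corresponding prime and $1$ elsewhere. If $\sigma\ne\tau$ are two of them and agree on $k$, then $\chi^-(\varpi_\sigma)=\chi^-(\varpi_\tau)$ for $\chi\in X_k$, by Lemma~\ref{lem:exact}. So $X_k$ annihilates the idele
\[
\varpi_\sigma\varpi_{\bar\tau}\varpi_\tau^{-1}\varpi_{\bar\sigma}^{-1}.
\]
We can find $m$ such ideles $y_1,\dots,y_m$ with disjoint supports. If $k$ is totally real, take $\tau=\bar\sigma$. If $k$ is CM, pair off the corresponding $g_3$ embeddings of $F$ within the fibres over $\Sigma_{k^+}$.

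It suffices to show that the $2^m$ products of distinct $y_i$ have distinct classes in $\Cl_K(2)$. Otherwise, some $y=\prod y_i^{e_i}\neq1$ with $e_i\in\{0,\pm1\}$ has trivial class. Then there is $a\in K^*$ which has the same divisor as $y$ and is congruent to $1$ modulo $2$ at the primes above $2$ outside the support of $y$.

Put $\beta=(a/\bar a)^2$. Its divisor is four times that of $y$, so $\beta\ne1$. We apply the product formula to $\beta-1$.
\begin{itemize}
\item The archimedean places contribute at most $2^n$, as all conjugates of $\beta$ have modulus $1$.
\item The poles of $\beta$ contribute at most $2^{8m}$.
\item The primes above $2$ outside the support of $y$ contribute at most $4^{-(n-4m)}$, as $\beta\equiv1\pmod4$ there.
\end{itemize}
Every other place contributes at most $1$. Hence $1\le2^{16m-n}$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
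Let $k$ be totally real, so that $g_0\le g/4$. If $g_1\le g/5$, then Lemma~\ref{lem:signs} gives $[X:X_k]\ge2^{g/60}/g$. Otherwise $g_2\ge g/10$ or $g_3\ge g/10$. In the first case use Lemma~\ref{lem:inertia}, and in the second use Lemma~\ref{lem:split} with $m=\lfloor g/35\rfloor$.

Let $k$ be CM, so that $g_0\le g/7$. If $g_1\le g/2$, then Lemma~\ref{lem:signs} gives $[X:X_k]\ge2^{g/42}/g$. Otherwise $g_2\ge3g/10$ or $g_3\ge g/5$. In the first case Lemma~\ref{lem:inertia} gives $[X:X_k]\ge3^{g/140}/(2n^2)$. In the second, Lemma~\ref{lem:split} applies with $m=\lfloor g/35\rfloor$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
For $n\le6$, take $\chi=1$ and use Proposition~\ref{prop:Perlis}. By Proposition~\ref{prop:large}, there is an effective $n_0$ such that the hypothesis of Proposition~\ref{prop:criterion} holds for every CM field of degree greater than $n_0$. For $8\le n\le n_0$, it holds as soon as $C_n|d_K|^{1/20}>n^A$, by Proposition~\ref{prop:fixed}.
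\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Isomorphic fields have isomorphic systems. Conversely, suppose that the systems are isomorphic. By Proposition~\ref{prop:reduction}, we may assume that $K$ and $L$ are CM fields with $\mu_L=\{\pm1\}$. Theorem~\ref{thm:L} then supplies the hypothesis of Theorem~\ref{thm:arith}, so $K\cong L$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Arithmetically equivalent CM fields}

\begin{example}\label{ex:CM}
In the affine group of $\Zz/8\Zz$, the subgroups $\{x,3x,5x,7x\}$ and $\{x,3x+4,5x+4,7x\}$ have the same permutation character but are not conjugate. They generate a subgroup of order $8$. Realise the affine group as the Galois group of a totally real field, as is possible for every finite solvable group (see \cite{KM}). The three subgroups then fix fields $F(\sqrt\delta)$, $F(\sqrt{\delta'})$, and $F$.

For each prime $p$, the CM fields $K_p=F(\sqrt{-p\delta})$ and $L_p=F(\sqrt{-p\delta'})$ have the same zeta function and the same maximal totally real subfield. They are not isomorphic, because no automorphism of $F$ carries $\delta$ into $\delta'F^{*2}$. The zeta function and Proposition~\ref{prop:reduction} do not separate them for large $p$. By Theorem~\ref{thm:main}, their C*-dynamical systems are nevertheless non-isomorphic for all but finitely many $p$.
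\end{example}

\subsection{The possible exceptions}
The bound on the discriminant can be dropped under a local condition.

\begin{proposition}\label{prop:odd}
Let $K$ be a CM field in which $2$ is unramified and does not split completely. If $(\fT_K,\alpha^K)\cong(\fT_L,\alpha^L)$, then $K\cong L$.
\end{proposition}

\begin{proof}
We may assume that $n\ge 8$ and $\mu_K=\mu_L=\{\pm1\}$. Then $T$ embeds in $\Cl_K(2)$, by the proof of Lemma~\ref{lem:inertia}. Choose $\p$ with $T_\p\ne1$, and let $f$ be its residue degree. Choose $\chi\in X$ which is faithful on $T_\p$ and trivial on the other factors of $T$, and put $\eta=\chi^-$.

We have $I\subseteq\Gamma_{\widetilde K}$. The nontrivial characters among the $\eta_\sigma|_I$ are $\omega^{\pm2^i}$ for $0\le i<f$, where $\omega$ has order $|T_\p|$. No character occurs more than twice in this list. So the stabiliser $\Gamma_k$ of $\eta|_{\Gamma_{\widetilde K}}$ satisfies $[K:k]\le2$.

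If $[K:k]=2$, replace $\eta$ by its product with its conjugate over $k$. This squares $\eta|_{\Gamma_{\widetilde K}}$, so the stabiliser is unchanged, and the new character extends to $\Gamma_k$. Now apply Theorem~\ref{thm:L} and Lemma~\ref{lem:Clifford}(ii).
\end{proof}

\begin{remark}
Suppose that $K\not\cong L$ have isomorphic systems. Then they are non-Galois CM fields of degree at least $8$ and discriminant at most $D_0$ in absolute value. They have the same zeta function and maximal totally real subfield, their only roots of unity are $\pm1$, and $2$ either ramifies or splits completely in them. Whether such a pair exists remains open.
\end{remark}

\begin{thebibliography}{CdSLMS}

\bibitem[AD]{AD} F. Amoroso and R. Dvornicich, \emph{Lower bounds for the height and size of the ideal class group in CM-fields}, Monatsh. Math. 138 (2003).

\bibitem[AF]{AF} J. V. Armitage and A. Fr\"ohlich, \emph{Classnumbers and unit signatures}, Mathematika 14 (1967).

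\bibitem[BdS]{BdS} W. Bosma and B. de Smit, \emph{On arithmetically equivalent number fields of small degree}, Algorithmic Number Theory, Lecture Notes in Comput. Sci. 2369, Springer, 2002.

\bibitem[BLRS]{BLRS} N. Brownlowe, M. Laca, D. Robertson, and A. Sims, \emph{Reconstructing directed graphs from generalised gauge actions on their Toeplitz algebras}, arXiv:1812.08903.

\bibitem[BLT]{BLT} C. Bruce, M. Laca, and T. Takeishi, \emph{Partition functions as C*-dynamical invariants and actions of congruence monoids}, Comm. Math. Phys. 382 (2021), arXiv:1911.00793.

\bibitem[BL1]{BL1} C. Bruce and X. Li, \emph{On K-theoretic invariants of semigroup C*-algebras from actions of congruence monoids}, Amer. J. Math. 145 (2023), arXiv:1906.00445.

\bibitem[BL2]{BL2} C. Bruce and X. Li, \emph{Algebraic actions II. Groupoid rigidity}, preprint, 2023.

\bibitem[BT1]{BT1} C. Bruce and T. Takeishi, \emph{C*-dynamical invariants and Toeplitz algebras of graphs}, arXiv:2103.02816.

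\bibitem[BT2]{BT2} C. Bruce and T. Takeishi, \emph{Constructing number field isomorphisms from *-isomorphisms of certain crossed product C*-algebras}, arXiv:2203.08690.

\bibitem[CdSLMS]{CdSLMS} G. Cornelissen, B. de Smit, X. Li, M. Marcolli, and H. Smit, \emph{Characterization of global fields by Dirichlet $L$-series}, Res. Number Theory 5 (2019).

\bibitem[CDL]{CDL} J. Cuntz, C. Deninger, and M. Laca, \emph{C*-algebras of Toeplitz type associated with algebraic number fields}, Math. Ann. 355 (2013), arXiv:1105.5352.

\bibitem[CEL]{CEL} J. Cuntz, S. Echterhoff, and X. Li, \emph{On the K-theory of crossed products by automorphic semigroup actions}, Q. J. Math. 64 (2013).

\bibitem[DV]{DV} D. S. Dummit and J. Voight, \emph{The $2$-Selmer group of a number field and heuristics for narrow class groups and signature ranks of units}, Proc. Lond. Math. Soc. 117 (2018).

\bibitem[KM]{KM} J. Kl\"uners and G. Malle, \emph{A database for field extensions of the rationals}, LMS J. Comput. Math. 4 (2001).

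\bibitem[KT]{KT} Y. Kubota and T. Takeishi, \emph{Reconstructing the Bost--Connes semigroup actions from K-theory}, Adv. Math. 366 (2020).

\bibitem[LLN]{LLN} M. Laca, N. S. Larsen, and S. Neshveyev, \emph{Ground states of groupoid C*-algebras, phase transitions and arithmetic subalgebras for Hecke algebras}, J. Geom. Phys. 136 (2019).

\bibitem[Li1]{Li1} X. Li, \emph{On K-theoretic invariants of semigroup C*-algebras attached to number fields}, Adv. Math. 264 (2014), arXiv:1212.3199.

\bibitem[Li2]{Li2} X. Li, \emph{On K-theoretic invariants of semigroup C*-algebras attached to number fields, Part II}, Adv. Math. 291 (2016), arXiv:1503.01708.

\bibitem[Ne]{Nesh} S. Neshveyev, \emph{KMS states on the C*-algebras of non-principal groupoids}, J. Operator Theory 70 (2013), arXiv:1106.5912.

\bibitem[Pe]{Per} R. Perlis, \emph{On the equation $\zeta_K(s)=\zeta_{K'}(s)$}, J. Number Theory 9 (1977).

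\bibitem[St]{St} H. M. Stark, \emph{Some effective cases of the Brauer--Siegel theorem}, Invent. Math. 23 (1974).

\bibitem[Wh]{Wh} H. Whitney, \emph{Congruent graphs and the connectivity of graphs}, Amer. J. Math. 54 (1932).

\end{thebibliography}

\end{document}
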